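\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathfrak m}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wlim}{\operatorname*{w-lim}}

\begin{document}

\title{Asymptotically nonexpansive mappings beyond uniform convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bounded complete hyperbolic space has the fixed point property for asymptotically nonexpansive mappings as soon as a single diamond graph fails to embed into it with distortion $5$. In particular, uniform convexity is needed only up to bi-Lipschitz equivalence. The theorem holds for uniformly Lipschitzian actions of left amenable semigroups, with an explicit constant that depends only on the excluded graph. We also prove the fixed point property for asymptotically nonexpansive mappings on weakly compact convex sets in every Banach space with an equivalent asymptotically uniformly smooth norm.
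\end{abstract}

\section{Introduction}

This paper contains two fixed point theorems for asymptotically nonexpansive mappings which assume no rotundity or normal structure of the given metric. The first (Theorem \ref{main}) concerns hyperbolic spaces. It shows that excluding one finite metric configuration is enough to produce fixed points, and it comes with an effective uniform bound. The second (Theorem \ref{aus}) concerns a class of Banach spaces which is closed under isomorphisms and contains $c_0$ as well as many reflexive spaces that are not superreflexive.

A selfmapping $T$ of a metric space is \emph{asymptotically nonexpansive} if
\[
d(T^nx,T^ny)\le(1+k_n)\,d(x,y)\qquad\text{for all }x,y\text{ and }n\ge1,
\]
where $0\le k_n\to0$. Goebel and Kirk \cite{GK72} introduced these mappings and found fixed points for them in uniformly convex Banach spaces. Their theorem was carried over to CAT(0)-spaces by Kirk \cite{Kirk} and to uniformly convex hyperbolic spaces by Kohlenbach and Leu\c stean \cite{KL}. In Banach spaces, near uniform convexity \cite{Xu} or uniform normal structure \cite{KX} also suffices; see \cite{DL} for further results. All these hypotheses can be destroyed by passing to an equivalent metric.

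The linear theory changed with the recent proof \cite{OAI} that nonexpansive mappings have fixed points on closed bounded convex sets in every reflexive space. Together with a theorem of Wi\'snicki \cite{Wis}, this settles the asymptotically nonexpansive case in superreflexive spaces. Barroso \cite{Bar} has since treated nonexpansive mappings on weakly compact convex sets in all renormings of $c_0$. The proofs in \cite{OAI,Bar} rest on weak compactness, linear functionals and resolvents. The first two are missing in a general hyperbolic space, and the resolvent construction needs nonexpansivity.

Our approach is to follow an orbit and interrupt it, at a set $S$ of times, by small steps towards certain anchor points, as in Halpern's iteration \cite{Hal}. If there is no fixed point, the anchors can be chosen so that the distances between the resulting endpoints are bounded above by the Hamming distance of the sets $S$, and below by the differences in size of their tails. This is the pattern of James's characterization of superreflexivity \cite{James} (see \cite{Ost} for a metric version), and it forces diamond graphs to appear. In an asymptotically uniformly smooth space, interrupted orbits concentrate around their weak limits, which again leads to a fixed point.

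Several ingredients have predecessors. Composing iterates or resolvents with convex combinations is central to \cite{OAI,Bar}. The equidistance properties below are relatives of the Goebel--Karlovitz lemma \cite{Goe,Kar} and of Xu's lemma on minimal sets \cite{Xu}. Minimizing a mean square distance is a standard device in the theory of semigroups; see \cite{Ma} for a recent use. The concentration argument is that of Kalton and Randrianarivony \cite{KR}.

\section{Hyperbolic spaces and diamond graphs -- definitions and properties}

Following \cite{Koh,KL}, a \emph{hyperbolic space} is a metric space $(X,d)$ with a mapping $W:X\times X\times[0,1]\to X$ such that
\[
\begin{array}{ll}
(W1)& d(z,W(x,y,\lambda))\le(1-\lambda)d(z,x)+\lambda d(z,y),\\
(W2)& d(W(x,y,\lambda),W(x,y,\lambda'))=|\lambda-\lambda'|\,d(x,y),\\
(W3)& W(x,y,\lambda)=W(y,x,1-\lambda),\\
(W4)& d(W(x,z,\lambda),W(y,w,\lambda))\le(1-\lambda)d(x,y)+\lambda d(z,w).
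\end{array}
\]
Normed spaces and CAT(0)-spaces are examples, and so is every convex subset of a hyperbolic space. By (W1) and (W4),
\begin{equation}\label{step}
\begin{aligned}
d(x,W(x,y,\lambda))&\le\lambda d(x,y),\\
d(W(x,y,\lambda),W(x',y,\lambda))&\le(1-\lambda)d(x,x').
\end{aligned}
\end{equation}
The space is \emph{uniformly convex} with modulus $\eta:(0,\infty)\times(0,2]\to(0,1]$ if $d(x,a),d(y,a)\le r$ and $d(x,y)\ge\eps r$ imply $d(W(x,y,\frac12),a)\le(1-\eta(r,\eps))r$. The modulus is \emph{monotone} if it is nonincreasing in $r$. CAT(0)-spaces have the modulus $\eps^2/8$.

The \emph{diamond graph} $D_0$ is a single edge, whose ends are called the bottom and the top. To obtain $D_n$, first glue the top of one copy of $D_{n-1}$ to the bottom of another; call the result a \emph{side}. Then glue two sides together at their bottoms and at their tops. Let $d_n$ be the path metric on the vertices of $D_n$, with edges of length $1$. The \emph{height} $h(u)$ of a vertex is its distance from the bottom; its distance from the top is $2^n-h(u)$. We say that $D_n$ \emph{embeds into $X$ with distortion $\Lambda$} if there are $f:D_n\to X$ and $c>0$ with
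\[
c\,d_n(u,v)\le d(f(u),f(v))\le\Lambda c\,d_n(u,v)\qquad(u,v\in D_n).
\]
Johnson and Schechtman \cite{JS} proved that a Banach space fails to be superreflexive exactly when all $D_n$ embed into it with a common distortion. The easy direction holds in hyperbolic spaces, by a familiar argument (cf.\ \cite{Laa,JS}).

\begin{proposition}\label{uc}
Let $X$ be a uniformly convex hyperbolic space with a monotone modulus $\eta$. If $D_n$ embeds with distortion $\Lambda\ge1$ into a subset of $X$ of diameter at most $\Delta$, then $\Lambda\,(1-\eta(\Lambda\Delta,2/\Lambda))^n\ge1$.
\end{proposition}
\begin{proof}
Let $f,c$ be as above. Let $e_j$ be the maximum of $2^{-j}d(f(x),f(y))$, where $x,y$ are the bottom and top of one of the copies of $D_j$ from which $D_n$ is built. Then $c\le e_j\le\Lambda c$.

Take such a copy with $j\ge1$, let $u,v$ be the middle vertices of its sides, and put $r=2^{j-1}e_{j-1}$. Both $f(u)$ and $f(v)$ are within $r$ of $f(x)$ and of $f(y)$. Also $\Delta\ge d(f(u),f(v))\ge2^jc\ge2r/\Lambda$. So their midpoint is within $(1-\eta(\Lambda\Delta,2/\Lambda))r$ of $f(x)$ and of $f(y)$. Hence $e_j\le(1-\eta(\Lambda\Delta,2/\Lambda))e_{j-1}$, and we iterate.
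\end{proof}

We shall build diamonds through the following coding of their vertices. Intervals such as $[1,\tau]$ consist of integers, and $[1,0]=\emptyset$.

\begin{lemma}\label{code}
One can assign to each vertex $u$ of $D_n$ a set $A(u)\subseteq[1,2^n]$ so that:
\begin{enumerate}
\item[(a)] $|A(u)|=h(u)$, and the sets of adjacent vertices differ in exactly one element;
\item[(b)] for any vertices $u,v$, after interchanging them if necessary, there is $\tau\in[0,2^n]$ with
\begin{align*}
|A(u)\cap[1,\tau]|&\ge|A(v)\cap[1,\tau]|,\\
|A(v)\cap(\tau,2^n]|&\ge|A(u)\cap(\tau,2^n]|+\tfrac14d_n(u,v).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$ use $\emptyset$ and $\{1\}$. For $n\ge1$ put $k=2^{n-1}$, $I_1=[1,k]$ and $I_2=(k,2k]$. Let $A_i$ be the coding of $D_{n-1}$ translated to $I_i$. On the first side of $D_n$, use $A_1$ on the lower copy and $I_1\cup A_2$ on the upper copy. On the second side, use $A_2$ and $I_2\cup A_1$. The definitions agree at the glued vertices, and (a) holds.

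We check (b), writing $\ell=d_n(u,v)$. If $u,v$ lie in the same copy of $D_{n-1}$, their sets agree outside one $I_i$, and (b) follows by induction. If they lie in different copies on the same side, then $\ell=|h(u)-h(v)|$ and $\tau=0$ works.

Finally, let $u$ lie on the first side at height $a$, and $v$ on the second at height $b$. Then $\ell\le\min\{a+b,4k-a-b\}\le2k$. Put
\begin{align*}
\alpha&=|A(u)\cap I_1|-|A(v)\cap I_1|=\min\{a,k\}-(b-k)_+,\\
\beta&=|A(v)\cap I_2|-|A(u)\cap I_2|=\min\{b,k\}-(a-k)_+.
\end{align*}
If $a,b\le k$ then $\alpha+\beta=a+b$. If $a,b\ge k$ then $\alpha+\beta=4k-a-b$. Otherwise one of $\alpha,\beta$ equals $k$. In each case $\max\{\alpha,\beta\}\ge\ell/2$. Moreover $\alpha-\beta=a-b$. If $|a-b|\ge\ell/4$, take $\tau=0$. If not, then $\alpha,\beta\ge\ell/4$, and we take $\tau=k$.
\end{proof}

\section{Main results}

We first recall the two results closest to ours.

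\begin{theorem}[{\cite[Theorem 3.3]{KL}}]\label{thKL}
In a complete uniformly convex hyperbolic space with a monotone modulus, every asymptotically nonexpansive selfmapping of a nonempty closed bounded convex set has a fixed point.
\end{theorem}

\begin{theorem}[\cite{OAI} combined with \cite{Wis}]\label{thOW}
In a superreflexive Banach space, every asymptotically nonexpansive selfmapping of a nonempty closed bounded convex set has a fixed point.
\end{theorem}

Our first main result contains both, and its proof uses neither. A semigroup $\Sigma$ is \emph{left amenable} if there is a mean $\m$ (a positive normalized linear functional) on its bounded real functions with $\m_sF(as)=\m_sF(s)$ for all $a\in\Sigma$. Every commutative semigroup is left amenable. For an action $(s,x)\mapsto sx$ of $\Sigma$ on a metric space, put
\[
r(x)=\sup_{s\in\Sigma}d(x,sx).
\]
Let $\operatorname{Ram}(J,c)$ be the least $M$ with the following property: whenever the subsets of $[1,M]$ are coloured with $c$ colours, there is a $J$-element set $H\subseteq[1,M]$ such that the colour of a subset of $H$ depends only on its size. This number exists by Ramsey's theorem.

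\begin{theorem}\label{main}
Let $n\ge1$, and let $X$ be a complete hyperbolic space into which $D_n$ does not embed with distortion $5$. Let a left amenable semigroup act on $X$ by $(1+\delta_n)$-Lipschitz mappings, where
\[
\begin{array}{l}
\delta_n:=\dfrac{w^{M+1}}{4M+4},\qquad w:=\dfrac{\xi^2}{100\cdot2^M},\qquad \xi:=\dfrac{\eps}{40(M+1)4^M},\\[3mm]
M:=\operatorname{Ram}(J,\lfloor4/\eps\rfloor+1),\qquad J:=8\gamma^{-2}N^\nu,\qquad \eps:=\gamma\theta/20,\\[2mm]
\theta:=\gamma N^{-\nu},\qquad \nu:=12N/\gamma,\qquad N:=2^n,\qquad\gamma:=10^{-3}.
\end{array}
\]
Then for every $x\in X$ with $r(x)<\infty$ there is a common fixed point $p$ with $d(x,p)\le6\,r(x)$.
\end{theorem}

The proof is given in Section \ref{proof-main}.

\begin{corollary}\label{single}
Let $X$ and $n$ be as in Theorem \ref{main}. Every $T:X\to X$ with a bounded orbit and $\limsup_k\Lip(T^k)<1+\delta_n$ has a fixed point. Consequently, a complete hyperbolic space which carries a fixed point free asymptotically nonexpansive mapping with a bounded orbit contains every diamond graph with distortion $5$.
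\end{corollary}
\begin{proof}
Choose $k_0\ge1$ with $\Lip(T^k)\le1+\delta_n$ for $k\ge k_0$, and apply the theorem to the additive semigroup $\{k:k\ge k_0\}$. A common fixed point $p$ satisfies $Tp=T(T^{k_0}p)=T^{k_0+1}p=p$.
\end{proof}

\begin{corollary}\label{bilip}
Let $C$ be a nonempty bounded complete hyperbolic space which admits a bi-Lipschitz embedding into a uniformly convex hyperbolic space with a monotone modulus. Then there is $\delta>0$ such that every $T:C\to C$ with $\limsup_k\Lip(T^k)<1+\delta$ has a fixed point. In particular, every asymptotically nonexpansive selfmapping of $C$ has one.
\end{corollary}
\begin{proof}
Let the embedding have distortion $\Lambda$ and an image of diameter at most $\Delta$, where $\Delta>0$. Choose $n\ge1$ with $5\Lambda(1-\eta(5\Lambda\Delta,2/(5\Lambda)))^n<1$. By Proposition \ref{uc}, $D_n$ does not embed into $C$ with distortion $5$. Take $\delta=\delta_n$.
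\end{proof}

The embedding need not respect the convexity mappings in any way. Theorem \ref{thKL} is the case of an isometric inclusion. Theorem \ref{thOW} follows as well, since superreflexive spaces have equivalent uniformly convex norms \cite{Enf}.

\begin{example}
Let $(X_i,o_i)_{i\ge1}$ be pointed complete CAT(0)-spaces. Let $\|\cdot\|$ be any equivalent norm on $\ell_2$ which is monotone in the absolute values of the coordinates. On the set of sequences $(x_i)$ with $(d(x_i,o_i))_i\in\ell_2$, take the metric $\|(d(x_i,y_i))_i\|$ and define $W$ coordinatewise. This is a complete hyperbolic space. It is bi-Lipschitz equivalent to the $\ell_2$-product of the $X_i$, which is a CAT(0)-space. So Corollary \ref{bilip} applies to all its nonempty closed bounded convex subsets.

For the norm $\max\{\|\cdot\|_2,\sqrt2\|\cdot\|_\infty\}$ and unbounded factors, the space lacks normal structure. If the factors are branching trees, it also has no linear structure to which Theorem \ref{thOW} could be applied.
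\end{example}

\begin{remark}
The number $1/\delta_n$ is very large, but it is primitive recursive in $n$ and independent of the space, the semigroup and the action. The proof uses only (W1) and (W4), so it covers all spaces with a conical geodesic bicombing. Without completeness it still gives $\inf_xr(x)=0$ whenever some orbit is bounded.
\end{remark}

A Banach space that is not superreflexive contains the diamonds with a common distortion, so a different hypothesis is needed there. A norm $|\cdot|$ on a Banach space $E$ is \emph{asymptotically uniformly smooth} if $\bar\rho(\zeta)/\zeta\to0$ as $\zeta\to0^+$, where
\[
\bar\rho(\zeta)=\sup_{|x|=1}\ \inf_Y\ \sup_{y\in Y,\ |y|\le1}\big(|x+\zeta y|-1\big)
\]
and $Y$ runs through the closed subspaces of finite codimension. A separable space has an equivalent norm of this kind exactly when its Szlenk index is at most $\omega$ \cite{KOS}.

\begin{theorem}\label{aus}
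Let $(E,\|\cdot\|)$ be a Banach space which admits an equivalent asymptotically uniformly smooth norm, and let $C\subseteq E$ be nonempty, convex and weakly compact. Then every mapping $T:C\to C$ which is asymptotically nonexpansive for $\|\cdot\|$ has a fixed point.
\end{theorem}

We prove this in the last section. The supremum norm of $c_0$ is asymptotically uniformly smooth, as is the norm of an $\ell_p$-sum of finite dimensional spaces for $1<p<\infty$. This gives the following.

\begin{corollary}
Asymptotically nonexpansive selfmappings have fixed points
\begin{enumerate}
\item[(a)] on all nonempty weakly compact convex sets in a space isomorphic to a subspace of $c_0$;
\item[(b)] on all nonempty closed bounded convex sets in a space isomorphic to a subspace of an $\ell_p$-sum of finite dimensional spaces, $1<p<\infty$.
\end{enumerate}
\end{corollary}

For nonexpansive mappings, (a) is the main theorem of \cite{Bar}, and (b) follows from \cite{OAI}. Alspach's example \cite{Als} shows that the hypotheses on the space cannot be omitted from Theorems \ref{main} and \ref{aus}. We do not settle whether Theorem \ref{thOW} extends to all reflexive spaces.

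\section{Proof of Theorem \ref{main}}\label{proof-main}

Put $\kappa=1+\delta_n$. The definition of $\delta_n$ gives
\begin{equation}\label{kappa}
\kappa^{2M+2}\le1+w^{M+1}\le1+\xi\le1+\eps\le 2.
\end{equation}
We shall prove the following statement.

\medskip
\noindent{\bf Claim.} If $0<r(x_0)<\infty$, there is $x_1$ with $d(x_0,x_1)\le3r(x_0)$ and $r(x_1)\le r(x_0)/2$.
\medskip

Iterating the claim from $x$ either reaches a fixed point or gives a Cauchy sequence along which $r$ tends to $0$. Its limit is a common fixed point, because $r$ is $(1+\kappa)$-Lipschitz. In both cases the total distance travelled is at most $6r(x)$.

Suppose the claim fails. After rescaling the metric,
\begin{equation}\label{fail}
r(x_0)=1,\qquad r(p)>\tfrac12\ \text{ whenever }d(p,x_0)\le3.
\end{equation}
We show that $D_n$ then embeds into $X$ with distortion $5$.

\medskip
\noindent{\bf Step 1. Interrupted orbits.}
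Anchors $y_1,\dots,y_{M+1}\in X$ will be chosen in Step 2. For $S\subseteq[1,M]$ put
\[
K_t^Sz=W(z,y_t,\theta)\ \text{ if }t\in S,\qquad K_t^Sz=z\ \text{ if }t\notin S.
\]
For $s_0,\dots,s_M\in\Sigma$ define
\[
z_{S,0}=s_0x_0,\qquad z_{S,t}=s_tK^S_tz_{S,t-1}\quad(1\le t\le M),\qquad z_S=z_{S,M}.
\]
The point $z_{S,t}$ depends on $S$ only through $S^t:=S\cap[1,t]$, and it involves only the anchors with indices in $S^t$.

For bounded functions of $(s_0,\dots,s_M)$, let $\E=\m_{s_M}\cdots\m_{s_1}\m_{s_0}$. Thus the mean over $s_0$ is taken first. Applying $a\in\Sigma$ to $z_{S,t}$ amounts to replacing $s_t$ by $as_t$, and $s_t$ is the last variable of $z_{S,t}$ to be averaged. So left invariance gives
\begin{equation}\label{inv}
\E F(az_{S,t})=\E F(z_{S,t})
\end{equation}
for every $F:X\to\mathbb R$ that is bounded on bounded sets. In particular, $\E F(z_{S,t})$ has the same value for all $t\ge\max S$, where $\max\emptyset=0$. For such $t$ define
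\[
\varphi_S(p)=\E\,d(p,z_{S,t})^2.
\]
By \eqref{inv} and (W1), for $a\in\Sigma$ and $\lambda\in[0,1]$,
\begin{align}
\varphi_S(ap)&\le\kappa^2\varphi_S(p),\label{quasi}\\
\varphi_S(W(p,p',\lambda))&\le(1-\lambda)\varphi_S(p)+\lambda\varphi_S(p')\notag\\
&\qquad-\lambda(1-\lambda)\,\E\big(d(p,z_{S,t})-d(p',z_{S,t})\big)^2.\label{conv}
\end{align}
Let $Y=\{p:\varphi_\emptyset(p)\le4\}$. We have $d(p,p')\le\varphi_\emptyset(p)^{1/2}+\varphi_\emptyset(p')^{1/2}$ and $\varphi_\emptyset(x_0)\le1$. Hence $Y$ has diameter at most $4$ and lies within distance $3$ of $x_0$.

\medskip
\noindent{\bf Step 2. Choice of the anchors.}
For $j=0,\dots,M$ in turn, put
\[
G_j=\sum_{S\subseteq[1,j]}w^{\max S}\varphi_S,
\]
which depends only on $y_1,\dots,y_j$. Choose $y_{j+1}$ with $G_j(y_{j+1})\le\inf_XG_j+w^{M+1}$.

By induction, $\varphi_\emptyset(y_i)\le2$ for all $i$. Indeed, suppose this holds for $i\le j$, and let $S\subseteq[1,j]$. Then $z_{S,t}\in Y$ by \eqref{kappa}, \eqref{quasi} and \eqref{conv}. So $\varphi_S\le16$ on $Y$, and
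\[
\varphi_\emptyset(y_{j+1})\le G_j(y_{j+1})\le G_j(x_0)+w^{M+1}\le1+17\cdot2^Mw\le2.
\]
This also shows that $\inf G_j\le2$. For $j<i\le M+1$,
\[
G_j(y_i)\le G_{i-1}(y_i)\le G_{i-1}(y_{j+1})+w^{M+1}\le\inf G_j+18\cdot2^Mw^{j+1}\le4.
\]

Call a point a \emph{$j$-term} if it is obtained from some $y_i$ with $i>j$ by finitely many operations $z\mapsto W(z,y_{i'},\lambda)$ with $i'>j$, and at most $M+1$ operations $z\mapsto az$ with $a\in\Sigma$, in any order. By \eqref{kappa}--\eqref{conv}, every $j$-term $p$ lies in $Y$ and satisfies
\[
G_j(p)\le\kappa^{2M+2}\max_{i>j}G_j(y_i)\le\inf G_j+22\cdot2^Mw^{j+1}.
\]
Let $p,p'$ be $j$-terms, and let $\max S=j\le t$. Apply \eqref{conv} with $\lambda=\frac12$ to every summand of $G_j$, keeping the negative term only for $S$. Since $G_j(W(p,p',\frac12))\ge\inf G_j$, we obtain
\[
\tfrac14w^j\,\E\big(d(p,z_{S,t})-d(p',z_{S,t})\big)^2\le22\cdot2^Mw^{j+1}.
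\]
Now $88\cdot2^Mw\le\xi^2$, and every $t$-term is a $j$-term. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{equi}
\E\,|d(p,z_{S,t})-d(p',z_{S,t})|\le\xi\qquad\text{for $S\subseteq[1,t]$ and $t$-terms }p,p'.
\end{equation}

\medskip
\noindent{\bf Step 3. Choice of $s_0,\dots,s_M$.}
Put $y=y_{M+1}$ and $R(S)=d(y,z_S)$. Let $S\subseteq[1,t]$, and let $p$ be a $t$-term which may depend on $s_{t+1},\dots,s_M$, but not on the other variables. Then
\begin{equation}\label{equi2}
\E\,|d(p,z_S)-R(S)|\le\xi.
\end{equation}
Indeed, $z_S=s_M\cdots s_{t+1}z_{S,t}$. For fixed $s_{t+1},\dots,s_M$, the mean over $s_0,\dots,s_t$ is at most $\xi$ by \eqref{inv} and \eqref{equi}.

We also have, for $S\subseteq[1,t]$,
\begin{equation}\label{equi3}
\E\,|d(y_{t+1},z_{S,t})-R(S)|\le11\xi.
\end{equation}
For $t=M$ this is trivial. For $t<M$ put $a=s_M\cdots s_{t+1}$, $u=d(y_{t+1},z_{S,t})$ and $v=d(ay_{t+1},z_S)$. Then $v\le\kappa u\le u+4\xi$, so $|u-v|\le u-v+8\xi$. By \eqref{equi2}, $\E|v-R(S)|\le\xi$. By \eqref{equi} and \eqref{inv}, $|\E u-\E R(S)|\le\xi$. Hence $\E|u-v|\le10\xi$, and \eqref{equi3} follows.

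For arbitrary $S\subseteq[1,M]$ and $t\in[0,M]$, consider the $t$-term
\[
p_{S,t}=s_MK_M^S\cdots s_{t+1}K_{t+1}^S\,y_{t+1},
\]
where $p_{S,M}=y$. By \eqref{fail}, there is $a_0\in\Sigma$ with $d(y,a_0y)>\frac12$. We use \eqref{equi3}, and \eqref{equi2} with $p=p_{S,t}$ and with $p=a_0y$. These are at most $3(M+1)4^M$ nonnegative functions, each with mean at most $11\xi$. Their sum has mean less than $\eps$.

We may therefore \emph{fix} $s_0,\dots,s_M$ so that, for all $S,S'\subseteq[1,M]$ and $t\in[0,M]$,
\begin{align}
|d(y_{t+1},z_{S,t})-R(S^t)|&\le\eps,\label{P1}\\
|d(p_{S,t},z_{S'^t})-R(S'^t)|&\le\eps,\label{P2}\\
|d(a_0y,z_S)-R(S)|&\le\eps.\notag
\end{align}
The last line gives $\frac12<d(y,a_0y)\le2R(S)+\eps$. Since $y,z_S\in Y$, we conclude that
\begin{equation}\label{P3}
\tfrac15\le R(S)\le4.
\end{equation}

\medskip
\noindent{\bf Step 4. Distance estimates.}
By \eqref{kappa} and \eqref{P3}, $\kappa^M(R(S)+\eps)\le R(S)+6\eps$ for every $S$. Thus \eqref{step} and \eqref{P1} give
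\begin{equation}\label{upper}
d(z_S,z_{S\cup\{i\}})\le\theta\,\big(R(S^{i-1})+6\eps\big)\qquad(i\notin S).
\end{equation}
Put $\pi_t(S)=(1-\theta)^{|S\cap(t,M]|}$. We show that
\begin{equation}\label{lower}
d(z_S,z_{S'})\ge|\pi_t(S')R(S'^t)-\pi_t(S)R(S^t)|-13\eps.
\end{equation}
For $i\ge t$ let $e_i=d(z_{S',i},z_{S'^t,i})$, so $e_t=0$. If $i>t$ and $i\notin S'$, then $e_i\le\kappa e_{i-1}$. If $i>t$ and $i\in S'$, then (W1) and \eqref{P1}, applied to the set $S'^t$ at level $i-1$, give
\[
e_i\le\kappa\big((1-\theta)e_{i-1}+\theta(R(S'^t)+\eps)\big).
\]
It follows that
\[
d(z_{S'},z_{S'^t})\le(1-\pi_t(S'))R(S'^t)+6\eps.
\]
The points $p_{S,t}$ and $z_S$ arise by applying the same operations to $y_{t+1}$ and to $z_{S,t}$. So \eqref{step} and \eqref{P1} give
\[
d(p_{S,t},z_S)\le\pi_t(S)R(S^t)+6\eps.
\]
Combining these two bounds with \eqref{P2},
\begin{align*}
R(S'^t)-\eps&\le d(p_{S,t},z_S)+d(z_S,z_{S'})+d(z_{S'},z_{S'^t})\\
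&\le\pi_t(S)R(S^t)+d(z_S,z_{S'})+(1-\pi_t(S'))R(S'^t)+12\eps.
\end{align*}
This and the same inequality with $S,S'$ interchanged prove \eqref{lower}.

\medskip
\noindent{\bf Step 5. A range on which $R$ hardly decreases.}
Colour each $S$ by $\lfloor R(S)/\eps\rfloor$, and take a $J$-element set $H$ as in the definition of $M$. For $0\le k\le J$, let $H_k$ consist of the first $k$ elements of $H$, and put $R_k=R(H_k)$. Then
\begin{equation}\label{hom}
|R(S)-R_{|S|}|\le\eps\quad(S\subseteq H),\qquad |R_{k+1}-R_k|\le5\theta,
\end{equation}
where the second inequality comes from \eqref{upper}.

We now use a coarse differentiation argument. The \emph{slope} of an interval $[k,k+l]\subseteq[0,J]$ is $(R_{k+l}-R_k)/(\theta l)$. For $0\le j\le\nu$, let $\sigma_j$ be the largest slope of an interval of length $N^j$. The slope of an interval is the average of the slopes of its $N$ equal parts, so $5\ge\sigma_0\ge\sigma_1\ge\dots\ge\sigma_\nu$. Since $R_J-R_0\ge-4$ and $J=8\gamma^{-2}N^\nu$, we have $\sigma_\nu\ge-\gamma/2$. Hence for some $j<\nu$,
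\[
\sigma_j-\sigma_{j+1}\le6/\nu=\gamma/(2N).
\]
Put $L=N^j$, and choose an interval $[k_0,k_0+NL]$ of slope $\sigma_{j+1}$. Its $N$ equal parts have slopes at most $\sigma_j$, with average $\sigma_{j+1}$. So each has slope at least $\sigma_{j+1}-\gamma/2\ge-\gamma$.

Write $\rho_a=R_{k_0+aL}$ and $\rho=\rho_0\ge\frac15$. Since $\theta NL\le\gamma$, we have
\begin{equation}\label{window}
\begin{aligned}
\rho_{a+1}-\rho_a&\ge-\gamma\theta L&&(0\le a<N),\\
|R_k-\rho|&\le5\gamma&&(k_0\le k\le k_0+NL).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Step 6. The diamond.}
Split $H_{k_0+NL}\setminus H_{k_0}$ into consecutive blocks $B_1<\dots<B_N$ of size $L$. With $A$ as in Lemma \ref{code}, define
\[
S(u)=H_{k_0}\cup\bigcup_{i\in A(u)}B_i,\qquad f(u)=z_{S(u)}\qquad(u\in D_n).
\]
For adjacent vertices, the sets $S(u)$ differ by one block. Add its elements one at a time, and use \eqref{upper}, \eqref{hom} and \eqref{window}. The images are then at distance at most $\theta L(\rho+5\gamma+7\eps)\le1.03\,\theta L\rho$. Consequently
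\begin{equation}\label{fup}
d(f(u),f(v))\le1.03\,\theta L\rho\;d_n(u,v)\qquad(u,v\in D_n).
\end{equation}

Now let $\ell=d_n(u,v)\ge1$, and take $\tau$ from Lemma \ref{code}(b). Let $a,b$ be the numbers of elements of $A(u)$ in $[1,\tau]$ and in $(\tau,N]$. Let $a',b'$ be the corresponding numbers for $A(v)$. Then $0\le a-a'\le\ell$ and $b'-b\ge\ell/4$.

Apply \eqref{lower} with $t=\max H_{k_0+\tau L}$, and write $q=(1-\theta)^L$. By \eqref{hom},
\begin{align*}
d(f(u),f(v))&\ge q^b\rho_a-q^{b'}\rho_{a'}-15\eps\\
&=(q^b-q^{b'})\rho_a+q^{b'}(\rho_a-\rho_{a'})-15\eps.
\end{align*}
Here $q^b-q^{b'}\ge\theta L(b'-b)(1-\theta)^{NL}\ge(1-\gamma)\theta L\ell/4$. By \eqref{window}, $\rho_a\ge\rho-5\gamma$ and $\rho_a-\rho_{a'}\ge-\gamma\theta L\ell$. Finally $15\eps\le\gamma\theta L\ell$. Therefore
\[
d(f(u),f(v))\ge\theta L\ell\Big(\frac{(1-\gamma)(\rho-5\gamma)}4-2\gamma\Big)\ge0.23\,\theta L\rho\;d_n(u,v).
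\]
As $1.03<5\cdot0.23$, this and \eqref{fup} show that $D_n$ embeds with distortion $5$, contrary to the hypothesis. The claim and the theorem follow.\qed

\section{Some technical lemmas}

In this section and the next, $E$, $C$ and $T$ are as in Theorem \ref{aus}, and $(k_n)$ is the sequence belonging to $T$. After rescaling, $C$ has diameter at most $1$. We fix an asymptotically uniformly smooth norm with $\|\cdot\|\le|\cdot|\le\Lambda\|\cdot\|$.

\begin{lemma}\label{smooth}
For all $\eps,\sigma>0$ there is $\zeta_0>0$ with the following property. If $x\in E$, $0<\zeta\le\zeta_0$, and $(u_\alpha)$ is a weakly null net with $|u_\alpha|\le\zeta$, then
\[
\limsup_\alpha|x+u_\alpha|\le\max\{|x|,\eps\}+\sigma\zeta.
\]
\end{lemma}
\begin{proof}
Choose $\zeta_0$ so that $\bar\rho(s)\le\sigma s$ for $0<s\le\zeta_0/\eps$. The distance from $u_\alpha$ to any closed subspace of finite codimension tends to $0$. So for $|x|\ge\eps$ the upper limit is at most $|x|(1+\bar\rho(\zeta/|x|))\le|x|+\sigma\zeta$. If $|x|<\eps$, write $x$ as a convex combination of two vectors of norm $\eps$.
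\end{proof}

For $x\in C$, $N\ge2$ and $\theta\in(0,1)$, put $Pz=(1-\theta)z+\theta x$. For positive integers $t_1<\dots<t_N$, consider the interrupted orbit
\[
z(t_1,\dots,t_N)=T^{t_1}P\,T^{t_2-t_1}P\cdots P\,T^{t_N-t_{N-1}}x.
\]
We call $t_1,t_2-t_1,\dots,t_N-t_{N-1}$ the \emph{gaps}. Given free ultrafilters $\U_1,\dots,\U_N$ on $\N$, weak compactness allows us to define
\[
c=\wlim_{t_1\to\U_1}\cdots\wlim_{t_N\to\U_N}z(t_1,\dots,t_N)\in C.
\]
Any point obtained in this way, for any $N$, $\theta$ and ultrafilters, is a \emph{limit point of $x$}. The next lemma adapts the concentration argument of \cite{KR}.

\begin{lemma}\label{conc}
For every $\eps>0$ there are $N$ and $\theta$ such that, for all $x\in C$ and all free ultrafilters $\U_1,\dots,\U_N$,
\[
\lim_{t_1\to\U_1}\cdots\lim_{t_N\to\U_N}\|z(t_1,\dots,t_N)-c\|\le3\eps.
\]
\end{lemma}
\begin{proof}
Choose $b>0$ with $2\Lambda e^{-b}\le\eps$, put $\sigma=\eps/(4\Lambda b)$, and take $\zeta_0$ from Lemma \ref{smooth}. Choose $N$ so large that $\theta=b/(N-1)$ satisfies $\theta<1$ and $4\Lambda\theta\le\zeta_0$. Fix $n_0$ with $(1+k_n)^N\le2$ for $n\ge n_0$. Only tuples whose gaps are all at least $n_0$ matter for the limits, so we consider only these.

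For $j<N$, deleting the $j$-th occurrence of $P$ moves $z(t_1,\dots,t_N)$ by at most $2\theta$, and the resulting point does not depend on $t_j$. So changing $t_j$ alone moves $z$ by at most $4\theta$. Changing $t_N$ alone moves it by at most $2(1-\theta)^{N-1}\le2e^{-b}$.

Let $v_j(t_1,\dots,t_j)$ be the iterated weak limit of $z$ over $t_{j+1},\dots,t_N$. Thus $v_0=c$ and $v_N=z$. Weak lower semicontinuity of the norm gives
\[
|v_j-v_{j-1}|\le4\Lambda\theta\quad(1\le j<N),\qquad|v_N-v_{N-1}|\le2\Lambda e^{-b}\le\eps.
\]
Moreover, $v_j-v_{j-1}$ is weakly null as $t_j\to\U_j$. By Lemma \ref{smooth}, for $1\le j<N$,
\[
\lim_{t_j\to\U_j}\max\{|v_j-c|,\eps\}\le\max\{|v_{j-1}-c|,\eps\}+4\Lambda\theta\sigma.
\]
Adding up, the iterated limit of $|z-c|$ is at most $\eps+4\Lambda b\sigma+\eps=3\eps$.
\end{proof}

Lemma \ref{conc} needs ultrafilters, whereas invariance under $T$ needs Banach limits. The following lemma connects the two. A mean on $\N$ is \emph{diffuse} if it vanishes on finite sets.

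\begin{lemma}\label{means}
Let $F:\N^N\to[0,1]$, and let $\m^1,\dots,\m^N$ be diffuse means. Then there are free ultrafilters $\U_1,\dots,\U_N$ with
\[
\lim_{t_1\to\U_1}\cdots\lim_{t_N\to\U_N}F(t_1,\dots,t_N)\ge\m^1_{t_1}\cdots\m^N_{t_N}F(t_1,\dots,t_N).
\]
\end{lemma}
\begin{proof}
Represent $\m^N$ by a probability measure $\mu$ on the space $\beta\N\setminus\N$ of free ultrafilters. For $\mathbf t\in\N^{N-1}$, define $g_{N-1}(\mathbf t)\in L_2(\mu)$ by $g_{N-1}(\mathbf t)(\U)=\lim_{t\to\U}F(\mathbf t,t)$. For $j=N-1,\dots,1$ and $\mathbf t\in\N^{j-1}$, define $g_{j-1}(\mathbf t)\in L_2(\mu)$ by
\[
\langle g_{j-1}(\mathbf t),f\rangle=\m^j_t\langle g_j(\mathbf t,t),f\rangle\qquad(f\in L_2(\mu)).
\]
All these functions have representatives with values in $[0,1]$, and $\int g_0\,d\mu$ is the right-hand side of the asserted inequality.

Fix $j$ and enumerate $\N^{j-1}$. Apply the Hahn--Banach theorem in a finite power of $L_2(\mu)$. Since $\m^j$ is diffuse, for each $n$ we obtain a finitely supported probability vector $(a^n_t)_{t\ge n}$ such that
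\[
\Big\|\sum_ta^n_tg_j(\mathbf t,t)-g_{j-1}(\mathbf t)\Big\|_2\le2^{-n}
\]
for the first $n$ tuples $\mathbf t$. These sums then converge almost everywhere, for every $\mathbf t$. Let $\tilde\m^j$ be a weak$^*$ cluster point of $(a^n)_n$. It is a diffuse mean. For almost every $\U$ and all $\mathbf t$, we have $g_{j-1}(\mathbf t)(\U)=\tilde\m^j_t\,g_j(\mathbf t,t)(\U)$.

Choose $\U_N$ outside the exceptional null sets, with $g_0(\U_N)\ge\int g_0\,d\mu$. Then
\[
\tilde\m^1_{t_1}\cdots\tilde\m^{N-1}_{t_{N-1}}\lim_{t_N\to\U_N}F\ \ge\ \m^1_{t_1}\cdots\m^N_{t_N}F.
\]
This proves the case $N=1$, and reduces the case $N>1$ to the case $N-1$.
\end{proof}

\section{Proof of Theorem \ref{aus}}

Since $T$ is continuous, the smallest closed convex invariant set containing a given point is separable. So we may assume that $C$ is separable.

Let $\mathcal F$ be the family of nonempty closed convex subsets of $C$ which contain all limit points of each of their elements. It contains $C$. By weak compactness and Zorn's lemma, it has a minimal member $K$. Fix $x\in K$ and put
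\[
r=\limsup_n\|T^nx-x\|.
\]
If $r=0$, then $Tx=x$ by continuity. Suppose that $r>0$. Take $N$ and $\theta$ from Lemma \ref{conc} for $\eps=r/12$, and let $z=z(t_1,\dots,t_N)$ be the corresponding interrupted orbit of $x$.

Let $\m$ be a Banach limit, and put $\E=\m_{t_1}\cdots\m_{t_N}$. Values at tuples that are not increasing play no role, and we set them equal to $0$. For $p\in C$ define
\[
\psi(p)=\E\|p-z\|,\qquad\varphi(p)=\E\|p-z\|^2.
\]
We have $T^az(t_1,\dots,t_N)=z(t_1+a,\dots,t_N+a)$. Shift invariance in each variable therefore gives
\begin{equation}\label{ane}
\psi(T^ap)\le(1+k_a)\psi(p),\qquad\varphi(T^ap)\le(1+k_a)^2\varphi(p).
\end{equation}
In particular $\|T^ax-x\|\le\psi(T^ax)+\psi(x)\le(2+k_a)\psi(x)$, so
\begin{equation}\label{psi}
\psi(x)\ge r/2.
\end{equation}

\noindent{\bf Claim.} For every nonempty finite $F\subseteq K$, we have $\E\dist(z,F)\ge r/2$.

\smallskip
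\noindent{\bf Proof of claim.}
The function $\varphi$ is convex and continuous, hence weakly lower semicontinuous. By convexity and \eqref{ane}, its value at an interrupted orbit of a point $p$ is at most $\varphi(p)\prod(1+k_a)^2$, where $a$ runs through the gaps. The iterated limit of this product is $1$. Hence $\varphi(c)\le\varphi(p)$ for every limit point $c$ of $p$.

It follows that every nonempty set $\{p\in K:\varphi(p)\le\alpha\}$ belongs to $\mathcal F$. By minimality, $\varphi$ is constant on $K$. For $p\in K$,
\[
\varphi\Big(\frac{p+x}2\Big)\le\frac{\varphi(p)+\varphi(x)}2-\frac14\,\E\big(\|p-z\|-\|x-z\|\big)^2,
\]
so $\E\,\big|\|p-z\|-\|x-z\|\big|=0$. Finally,
\[
\dist(z,F)\ge\|x-z\|-\sum_{p\in F}\big|\|p-z\|-\|x-z\|\big|.
\]
Applying $\E$ and using \eqref{psi} proves the claim.

\medskip
Let $F_1\subseteq F_2\subseteq\cdots$ be nonempty finite subsets of $K$ whose union is dense in $K$. A Banach limit is bounded by the upper limit. So the claim gives integers $n_1<n_2<\cdots$ with
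\[
\m_{t_2}\cdots\m_{t_N}\dist\big(z(n_i,t_2,\dots,t_N),F_i\big)\ge r/3\qquad\text{for all }i.
\]
By Lemma \ref{means}, there are free ultrafilters $\mathcal V,\U_2,\dots,\U_N$ such that
\[
\lim_{i\to\mathcal V}\ \lim_{t_2\to\U_2}\cdots\lim_{t_N\to\U_N}\dist\big(z(n_i,t_2,\dots,t_N),F_i\big)\ge r/3.
\]
Let $\U_1$ be the image of $\mathcal V$ under $i\mapsto n_i$. Let $c$ be the limit point of $x$ determined by $N$, $\theta$ and $\U_1,\dots,\U_N$. Then $c\in K$, so $\dist(c,F_i)\to0$. Since $\|z-c\|\ge\dist(z,F_i)-\dist(c,F_i)$, we obtain
\[
\lim_{t_1\to\U_1}\cdots\lim_{t_N\to\U_N}\|z(t_1,\dots,t_N)-c\|\ge r/3.
\]
By Lemma \ref{conc}, the left-hand side is at most $r/4$. This contradiction shows that $r=0$, and so $x$ is a fixed point of $T$.\qed

\end{document}
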